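# Conjugate Points and Jacobi Fields on Statistical Manifolds of Correlated Gaussians

Claude

*Autonomous unpublished manuscript*

**Abstract.** The entropic dynamical model of $n$ Gaussian microvariables with unrestricted means and covariances is studied for every $n$. The Ricci curvature of its statistical manifold is negative, yet almost every geodesic is found to refocus its neighbors. If the mean spans an affine space of dimension $m$, every sufficiently long portion of the geodesic carries exactly $m(m-1)/2$ conjugate points, and no portion carries more. The injectivity radius is shown to exceed $7$ in all dimensions. The statistical volume element is computed exactly, and all Lyapunov exponents of the Jacobi equation are obtained along every geodesic. These results give exact relations among curvature, entropy growth and Jacobi field intensity, in place of the proportionality proposed for uncorrelated models.

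## 1 Introduction

Entropic Dynamics (ED) [1] describes an incompletely specified system by a geodesic on a manifold of probability distributions. The distributions are selected by maximum entropy, and the metric is that of Fisher and Rao [2]. Cafaro and Ali [3] studied the stability of this motion in two models with two independent microvariables. They found exponentially growing Jacobi fields and proposed a proportionality $R\sim S\sim J$ among scalar curvature, an entropy-like quantity and Jacobi field intensity. Later studies treated many independent Gaussians [4], other product families [5], and Gaussian families with constrained covariance matrices [6, 7, 8].

When all covariances are free to evolve, the manifold has sectional curvatures of both signs [9]. Its geodesics were found by Eriksen [10] and by Calvo and Oller [11]. Kobayashi [12] identified them as projections of horizontal geodesics in a symmetric space. Recently Cortés Oyarce and Petrache [13] proved that the sectional curvatures fill $[-1,2/7]$ for $n\ge2$. They deduced that geodesics shorter than $\pi\sqrt{7/2}\approx5.88$ have no conjugate points.

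In this paper we analyze the Jacobi equation of the full Gaussian family, in every dimension and along every geodesic. The main result (Theorem 1) is that the Morse index of a complete geodesic equals $m(m-1)/2$, where $m$ is the dimension of the affine span of its mean. To our knowledge this index has not been determined before. The proof starts from the construction in [10, 12]. Its new ingredient is an identity that writes the indefinite part of the second variation as an integral of squares. The same identity raises the bound $5.88$ to $7$ (Theorem 2). We then compute the statistical volume element (Theorem 3) and the Lyapunov spectrum (Theorem 4). Finally, we determine how these quantities are related to curvature (Theorem 5).

## 2 Curved Statistical Manifolds

### 2.1 The Statistical Manifold $\mathcal M_n$

Let the testable information about $x\in\mathbb R^n$ be its mean $\mu$ and its covariance matrix $\Sigma>0$. The maximum entropy distribution is the Gaussian with these moments. Such distributions form a manifold $\mathcal M_n$ of dimension $n(n+3)/2$.

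#### 2.1.1 The Metric Tensor on $\mathcal M_n$

The Fisher-Rao length element is

$$ds^2=d\mu^T\Sigma^{-1}d\mu+\tfrac12\operatorname{tr}(\Sigma^{-1}d\Sigma)^2. \tag{1}$$

Invertible affine maps of $x$ act transitively by isometries, so $\mathcal M_n$ is complete. The covariant derivative of a field $(v,H)$ along a curve $(\mu(\tau),\Sigma(\tau))$ is [9]

$$\begin{aligned}
\frac{Dv}{D\tau}&=\dot v-\tfrac12\big(\dot\Sigma\Sigma^{-1}v+H\Sigma^{-1}\dot\mu\big),\\
\frac{DH}{D\tau}&=\dot H+\tfrac12\big(\dot\mu v^T+v\dot\mu^T\big)-\tfrac12\big(\dot\Sigma\Sigma^{-1}H+H\Sigma^{-1}\dot\Sigma\big).
\end{aligned} \tag{2}$$

#### 2.1.2 The Curvature of $\mathcal M_n$

We use the following known formulas at the point $(0,I)$ [9, 14]; see also [13, Theorems A and 3.7]. For $\xi=(0,2B)$, the curvature operator of the Jacobi equation is

$$\mathrm{Riem}\big((v,H),\xi\big)\xi=-\big(B^2v,\ [B,[B,H]]\big). \tag{3}$$

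For $\xi=(2u,2B)$, the Ricci curvature and the scalar curvature are

$$\mathrm{Ric}(\xi,\xi)=-2|u|^2-(n+1)\operatorname{tr}B^2+(\operatorname{tr}B)^2,\qquad R=-\frac{n(n+1)^2}{4}. \tag{4}$$

### 2.2 The Auxiliary Manifold $\mathcal X_n$

We recall the construction of [12]. Matrices of order $2n+1$ are written in blocks of sizes $n,1,n$. Let $\eta$ have the blocks $I,1,I$ on its antidiagonal and zeros elsewhere. Let $\mathcal X_n$ be the set of positive definite $\Lambda$ with $\Lambda\eta\Lambda=\eta$, with the metric $\frac14\operatorname{tr}(\Lambda^{-1}d\Lambda)^2$.

This is the noncompact symmetric space of $SO(n+1,n)$. It is simply connected, nonpositively curved, and totally geodesic in the cone of positive definite matrices. Each of its points has a unique factorization

$$\Lambda=U^T\operatorname{diag}(\Sigma^{-1},1,\Sigma)\,U,\qquad
U=\begin{pmatrix}I&\mu&W-\frac12\mu\mu^T\\0&1&-\mu^T\\0&0&I\end{pmatrix},\qquad W^T=-W. \tag{5}$$

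The nonzero blocks of $dU\,U^{-1}$ are $d\mu$, $-d\mu^T$ and $\Theta=dW+\frac12(d\mu\,\mu^T-\mu\,d\mu^T)$. Substitution gives

$$ds^2_{\mathcal X_n}=ds^2_{\mathcal M_n}+\tfrac12\operatorname{tr}\big(\Theta\Sigma^{-1}\Theta^T\Sigma^{-1}\big). \tag{6}$$

Thus $\Lambda\mapsto(\mu,\Sigma)$ is a Riemannian submersion.

For an antisymmetric $n\times n$ matrix $Z$, put $|Z|^2=\operatorname{tr}ZZ^T$. Let $z$ be the matrix whose only nonzero block is $Z$, in position $(1,3)$. Then $z^2=0$, and the translation $W\mapsto W+Z$ along the fibers is the isometry

$$\Lambda\longmapsto(1+z)^T\Lambda\,(1+z). \tag{7}$$

## 3 The ED Model

### 3.1 Geodesics on $\mathcal M_n$

By (2), a geodesic $\gamma=(\mu,\Sigma)$ satisfies

$$\ddot\mu=\dot\Sigma\Sigma^{-1}\dot\mu,\qquad \ddot\Sigma=\dot\Sigma\Sigma^{-1}\dot\Sigma-\dot\mu\dot\mu^T. \tag{8}$$

After an affine map we may assume $\gamma(0)=(0,I)$ and $\dot\gamma(0)=(2u,2B)\ne0$. Direct substitution shows that the solution is $\Sigma=FF^T$, $\dot\mu=2Fu(\tau)$, where

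$$\dot F=FB(\tau),\qquad \dot u(\tau)=B(\tau)u(\tau),\qquad \dot B(\tau)=-2u(\tau)u(\tau)^T, \tag{9}$$

with initial values $I,u,B$. Symbols $u,B$ without an argument always denote the initial values. The matrix

$$C=B(\tau)^2+2u(\tau)u(\tau)^T \tag{10}$$

is conserved; compare [11, 12]. Write its eigenvalues as $\lambda_i^2$, with $\lambda_1\ge\dots\ge\lambda_n\ge0$. The squared speed of $\gamma$ is $2\sum_i\lambda_i^2$.

#### 3.1.1 The Span of the Mean

Define

$$K=\operatorname{span}\{u,Bu,B^2u,\dots\},\qquad m=\dim K. \tag{11}$$

Almost every initial velocity has $m=n$. By uniqueness of solutions of (9), $u(\tau)$ stays in $K$, the matrices $B(\tau)$ and $F(\tau)$ preserve $K$ and $K^\perp$, and $B(\tau)$ is constant on $K^\perp$. Hence $V=\operatorname{span}\{\mu(\tau):\tau\in\mathbb R\}$ lies in $K$.

Conversely, (8) has the first integrals $\Sigma^{-1}\dot\mu=2u$ and $\dot\Sigma\Sigma^{-1}+2\mu u^T=2B$. Therefore

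$$\ddot\mu=2B\dot\mu-2(u^T\dot\mu)\,\mu .$$

The vectors $\dot\mu(\tau)$ span $V$, so $V$ is invariant under $B$. It also contains $u$. We conclude that $V=K$, so that *$m$ is the dimension of the affine span of the mean.*

No geodesic returns to its starting point. If $u\neq0$, then $u^T\dot\mu=2u^T\Sigma u>0$. If $u=0$, then $\Sigma=e^{2\tau B}$.

#### 3.1.2 The Asymptotic Velocity

By (9) and (10), $B(\tau)$ is bounded and nonincreasing, so it has a limit $B_\infty$ as $\tau\to+\infty$. The matrix $u(\tau)u(\tau)^T$ is integrable and has a limit, which must be zero. Thus $B_\infty^2=C$.

Suppose that $B_\infty e=\beta e$ for a unit vector $e\in K$ and some $\beta\ge0$. Then

$$\beta\le e^TBe\le|Be|,\qquad |Be|^2+2(u^Te)^2=e^TCe=\beta^2 .$$

These relations force $Be=\beta e$ and $u^Te=0$. Then $e\perp K$, a contradiction. Hence $B_\infty$ is negative definite on $K$, and

$$B_\infty=\big(-\sqrt{C}\,|_K\big)\oplus\big(B|_{K^\perp}\big). \tag{12}$$

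It follows from (9) that $u(\tau)\to0$ and $B(\tau)\to B_\infty$ exponentially fast. We denote the eigenvalues of $B_\infty$ by $\beta_1,\dots,\beta_n$.

### 3.2 Geodesics on $\mathcal X_n$

The horizontal lift of $\gamma$ through the identity is [10, 12]

$$\Lambda(\tau)=e^{2\tau A},\qquad A=\begin{pmatrix}-B&u&0\\u^T&0&-u^T\\0&-u&B\end{pmatrix}. \tag{13}$$

For nonreal $w$, the Schur complement of $A-w$ at its middle entry is the nonzero number

$$\delta(w)=-w\big[1+2u^T(B^2-w^2)^{-1}u\big]. \tag{14}$$

This gives $\det(w-A)=w\det(w^2-C)$. The eigenvalues $a_1,\dots,a_{2n+1}$ of $A$ are therefore $0$ and $\pm\lambda_i$.

If $m=n$, apply the Gram-Schmidt process to $u,Bu,\dots$ and reverse the order of the first block. Then $A$ becomes tridiagonal with nonzero off-diagonal entries, so its spectrum is simple. In this case $\lambda_1>\dots>\lambda_n>0$ and $\beta_i=-\lambda_i$.

Fix a real orthonormal eigenbasis of $A$. Let $z_{jk}$ be the entries of $z$ in this basis, and put $\alpha_{jk}=a_j-a_k$. Inside a sum over $j,k$ we abbreviate $\alpha_{jk}$ to $\alpha$. Quotients at $\alpha=0$ are defined by continuity.

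## 4 Refocusing and Instability in the ED Model

Two points of $\gamma$ are conjugate if a nonzero Jacobi field vanishes at both. Let $\nu(s,t)$ be the number of times in $(s,t]$ conjugate to $s$, counted with multiplicity. By the Morse index theorem [15], $\nu(s,t)$ is the index plus the nullity of the second variation of the action $\frac12\int_s^t|\dot\gamma|^2d\tau$ with fixed ends. Throughout, $L=t-s$.

### 4.1 The Geodesic Length

#### 4.1.1 The Second Variation

We first reduce the second variation to a finite-dimensional form. The reduction is an instance of O'Neill's correspondence between conjugate points and focal points of a fiber [16].

Consider curves in $\mathcal X_n$ that start at $\Lambda(s)$ and end on the fiber through $\Lambda(t)$. Such a curve is specified by its projection, which has fixed ends, and by an arbitrary antisymmetric function $\Theta(\tau)$. By (6), the Hessian of the action at (13) is the direct sum of the second variation of $\gamma$ and a positive definite form.

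On the other hand, every admissible variation field is uniquely the sum of a Jacobi field of $\mathcal X_n$ vanishing at $s$ and a field vanishing at both ends. The two summands are orthogonal for the Hessian. The Hessian is positive definite on fields of the second kind, because $\mathcal X_n$ has nonpositive curvature. On fields of the first kind it is the Hessian of $f(Z)/2L$ at $Z=0$, where

$$f(Z)=\operatorname{dist}^2\big(e^{2sA},(1+z)^Te^{2tA}(1+z)\big)=\tfrac14\operatorname{tr}\log^2(g^Tg),\qquad g=e^{tA}(1+z)e^{-sA}.$$

The second variation of $\gamma$ therefore has the same index and nullity as the Hessian of $f$.

To compute this Hessian, write $g=\operatorname{diag}(d_j)+E$, where

$$d_j=e^{La_j},\qquad E_{jk}=\sqrt{d_jd_k}\,\zeta_{jk},\qquad \zeta_{jk}=e^{(s+t)\alpha_{jk}/2}z_{jk}.$$

Put $\varphi(y)=\frac14\log^2y$, so that $\varphi'(d_j^2)=La_j/d_j^2$. For symmetric $P$, the Daleckii-Krein formula [17] gives

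$$\operatorname{tr}\varphi\big(\operatorname{diag}(y_j)+P\big)=\sum_j\varphi(y_j)+\sum_j\varphi'(y_j)P_{jj}+\frac12\sum_{j,k}\frac{\varphi'(y_j)-\varphi'(y_k)}{y_j-y_k}P_{jk}^2+O(|P|^3).$$

We apply it with $y_j=d_j^2$ and $P_{jk}=d_jE_{jk}+d_kE_{kj}+(E^TE)_{jk}$. The linear term of $f$ is $2L\operatorname{tr}(Az)=0$. With $\rho=d_j/d_k=e^{L\alpha}$, the divided difference equals $L\kappa_{jk}/(d_jd_k)^2$, where

$$\kappa_{jk}=\frac{\alpha}{\rho^2-1}-a_k=\frac\alpha2\coth(L\alpha)-\frac{a_j+a_k}2 .$$

Since $\kappa_{jk}$ is symmetric, the quadratic term of $f$ is

$$L\sum_{j,k}\Big[(a_k+\kappa_{jk})\,\rho\,\zeta_{jk}^2+\kappa_{jk}\,\zeta_{jk}\zeta_{kj}\Big].$$

Now $(a_k+\kappa_{jk})\rho=\alpha/(2\sinh L\alpha)$ and $\zeta_{jk}\zeta_{kj}=z_{jk}z_{kj}$. Also $\sum(a_j+a_k)z_{jk}z_{kj}=2\operatorname{tr}(Az^2)=0$. We obtain $f(Z)=f(0)+\frac L2Q_{s,t}(Z)+O(|Z|^3)$, with

$$Q_{s,t}(Z)=\sum_{j,k}\frac{\alpha\,e^{(s+t)\alpha}}{\sinh L\alpha}\,z_{jk}^2+\sum_{j,k}\alpha\coth(L\alpha)\,z_{jk}z_{kj}. \tag{15}$$

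We conclude that *the second variation of $\gamma$ on $[s,t]$ has the index and nullity of $Q_{s,t}$.* The first sum in (15) is positive definite. It remains to understand the second.

#### 4.1.2 An Integral of Squares

The middle block of $A$ has size one. For this reason the $(3,1)$ block $G(w)$ of $(A-w)^{-1}$ has rank at most one. Indeed, solving $(A-w)y=(e,0,0)$ by elimination gives

$$G(w)=\frac{(B-w)^{-1}u\,u^T(B+w)^{-1}}{\delta(w)}.$$

It follows that

$$\sum_{j,k}\frac{z_{jk}z_{kj}}{(a_j-w)(a_k-\bar w)}=\operatorname{tr}\big(G(w)ZG(\bar w)Z\big)=|\Phi_Z(w)|^2, \tag{16}$$

where

$$\Phi_Z(w)=\frac{u^T(B+w)^{-1}Z(B-\bar w)^{-1}u}{\delta(w)}. \tag{17}$$

Set $w=r+i\sigma/2$ with $\sigma>0$. By the residue theorem,

$$\int_{\mathbb R}\frac{dr}{(a_j-w)(a_k-\bar w)}=\frac{2\pi(\sigma-i\alpha_{jk})}{\sigma^2+\alpha_{jk}^2}.$$

The imaginary part cancels in the sum over $j,k$. Integrating (16), we obtain

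$$\sum_{j,k}\frac{z_{jk}z_{kj}}{\alpha^2+\sigma^2}=\frac1{2\pi\sigma}\int_{\mathbb R}\big|\Phi_Z(r+i\sigma/2)\big|^2\,dr. \tag{18}$$

Three consequences of (18) will be used.

**(a)** Use $|\alpha|=\frac2\pi\int_0^\infty\big(1-\frac{\sigma^2}{\alpha^2+\sigma^2}\big)d\sigma$ and $\sum z_{jk}z_{kj}=\operatorname{tr}z^2=0$. Then

$$N(Z):=-\sum_{j,k}|\alpha|\,z_{jk}z_{kj}=\frac1{\pi^2}\int_0^\infty\!\!\int_{\mathbb R}\sigma\,\big|\Phi_Z(r+i\sigma/2)\big|^2\,dr\,d\sigma\ \ge0. \tag{19}$$

The numerator of (17) is a rational function of $w$ and $\bar w$. It vanishes on the upper half-plane only if it vanishes with $w,\bar w$ treated as independent variables. Expansion at infinity shows that this happens exactly when $u^TB^iZB^ju=0$ for all $i,j\ge0$. Let $\Pi$ be the orthogonal projection onto $K$. We have shown that $N(Z)>0$ unless $\Pi Z\Pi=0$.

**(b)** If $\Pi Z\Pi=0$, then (18) vanishes for every $\sigma$. By uniqueness of partial fractions, $\sum\psi(\alpha)z_{jk}z_{kj}=0$ for every even function $\psi$.

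**(c)** Since $u^TZu=0$ and $\delta(w)\sim-w$, we have $\Phi_Z(w)=O(|w|^{-4})$. Hence (18) is $O(\sigma^{-8})$ as $\sigma\to\infty$. Expanding its left side in powers of $\sigma^{-2}$ gives, for every $Z$,

$$\sum_{j,k}z_{jk}z_{kj}=\sum_{j,k}\alpha^2z_{jk}z_{kj}=\sum_{j,k}\alpha^4z_{jk}z_{kj}=0. \tag{20}$$

#### 4.1.3 The Number of Conjugate Points

By (b), the second sum in (15) vanishes on the subspace $\{\Pi Z\Pi=0\}$. Hence $Q_{s,t}$ is positive definite on this subspace, whose codimension is $m(m-1)/2$. Therefore $\nu(s,t)\le m(m-1)/2$.

For the reverse inequality, let $m\ge2$ and consider the subspace $\{Z=\Pi Z\Pi\}$, of dimension $m(m-1)/2$. By (a), there is $c_\gamma>0$ such that $N(Z)\ge c_\gamma|Z|^2$ on it. Take $s=-T$ and $t=T$, so that $L=2T$. The elementary bounds

$$0<\frac{\alpha}{\sinh L\alpha}\le\frac1L,\qquad 0\le\alpha\coth(L\alpha)-|\alpha|\le\frac1L$$

give

$$Q_{-T,T}(Z)\le-N(Z)+\frac{|Z|^2}{T}. \tag{21}$$

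For $T>1/c_\gamma$, the form is thus negative definite on this subspace. The index cannot decrease when the interval is enlarged, since variation fields can be extended by zero.

Finally, let $m\le1$. After a rotation, $B$ is diagonal and $u\in\mathbb Re_1$. Then $\gamma$ lies in the submanifold $\mathcal P$ where $\Sigma$ is diagonal and $\mu\in\mathbb Re_1$. For a general point of $\mathcal M_n$, write $\Sigma=\ell\ell^T$ with $\ell$ lower triangular and $\ell_{ii}>0$. Equation (1) gives

$$ds^2\ \ge\ \frac{d\mu_1^2}{\ell_{11}^2}+2\sum_i\frac{d\ell_{ii}^2}{\ell_{ii}^2},$$

with equality on $\mathcal P$. Hence retaining only $\mu_1$ and the $\ell_{ii}$ is a retraction onto $\mathcal P$ that does not increase lengths. The manifold $\mathcal P$ is the product of a hyperbolic plane and $\mathbb R^{n-1}$, so all its geodesics are minimizing. Therefore $\gamma$ is minimizing in $\mathcal M_n$. We have proved the main result.

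**Theorem 1.** *Let $\gamma$ be a complete nonconstant geodesic of $\mathcal M_n$, and let $m$ be the dimension of the affine span of its mean. Then $\nu(s,t)\le m(m-1)/2$ for all $s<t$. There is $T>0$ such that*

$$\nu(s,t)=\operatorname{index}\big(\gamma|_{[s,t]}\big)=\frac{m(m-1)}2\qquad\text{whenever } s\le-T,\ t\ge T. \tag{22}$$

*In particular, almost every geodesic has Morse index $n(n-1)/2$. Moreover, the following are equivalent: $\gamma$ has no conjugate points; $\gamma$ minimizes length between any two of its points; the mean of $\gamma$ stays on a straight line.*

#### 4.1.4 Short Geodesics

Let $n\ge2$ and let $\gamma$ have unit speed. The matrix $z$ belongs to $\mathfrak{so}(n+1,n)$. On this algebra, $\operatorname{ad}A$ has the eigenvalues $0$, $\pm\lambda_i$ and $\pm\lambda_i\pm\lambda_j$ with $i\ne j$. Hence $z_{jk}\ne0$ implies

$$|\alpha_{jk}|\le\lambda_1+\lambda_2\le\Big(2\sum_i\lambda_i^2\Big)^{1/2}=1.$$

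With $z^\pm=(z\pm z^T)/2$ and $y=T|\alpha|$, equation (15) becomes

$$T\,Q_{-T,T}(Z)=\sum_{j,k}\Big[y\coth y\,(z^+_{jk})^2-y\tanh y\,(z^-_{jk})^2\Big]. \tag{23}$$

Introduce the even quartic

$$q(y)=\frac{714+195y^2-4y^4}{715}=y-\frac4{715}(y-2)(y-3)\Big(y-\frac72\Big)\Big(y+\frac{17}2\Big).$$

We claim that

$$y\tanh y<q(y)<y\coth y\qquad\text{for }0\le y\le7/2. \tag{24}$$

The gaps $y-y\tanh y=2y/(e^{2y}+1)$ and $y\coth y-y=2y/(e^{2y}-1)$ decrease for $y\ge2$. On each interval below, one inequality follows from the sign of $q-y$, and we check the other.

- On $[0,2]$ we have $q\ge y$ and $q(0)>0$. Lambert's continued fraction gives $y\coth y\ge1+5y^2/(15+y^2)$. This exceeds $q$, because $4y^4-135y^2+650>0$ there.
- On $[2,2.7]$ we have $0\le y-q\le\frac4{715}\cdot\frac14\cdot15.75<0.023<5.4/(e^{5.4}+1)$.
- On $[2.7,3]$ we have $0\le y-q\le\frac4{715}\cdot0.21\cdot8.96<0.011<6/(e^6+1)$.
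- On $[3,3.5]$ we have $0\le q-y\le\frac4{715}\cdot\frac1{16}\cdot18<0.0063<7/(e^7-1)$.

This proves (24). For $T\le7/2$ and $Z\ne0$, equations (23), (24) and (20) give

$$T\,Q_{-T,T}(Z)>\sum_{j,k}q(T\alpha)\big[(z^+_{jk})^2-(z^-_{jk})^2\big]=\sum_{j,k}q(T\alpha)\,z_{jk}z_{kj}=0.$$

By homogeneity, any segment can be centered at $(0,I)$. Hence no segment of length at most $7$ has conjugate endpoints. By Klingenberg's lemma [15, Chapter 13], a nearest cut point of a given point is either conjugate to it along a minimizing geodesic or is the midpoint of a geodesic loop. Loops were excluded in Section 3.1.1. For $n=1$ there are no cut points at all.

**Theorem 2.** *For every $n$, the injectivity radius of $\mathcal M_n$ equals its conjugate radius and is greater than $7$.*

### 4.2 The Statistical Volume Elements

The entropy-like quantity of [3] is the logarithm of an averaged coordinate box volume. We use a version that does not depend on coordinates. Let $\mathcal D(s,t)$ be the absolute determinant, in orthonormal frames, of the map $\frac{DJ}{D\tau}(s)\mapsto J(t)$ on Jacobi fields with $J(s)=0$. This is the volume element carried by the geodesics leaving $\gamma(s)$. Set

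$$S(\tau)=\log\mathcal D(s,\tau). \tag{25}$$

Write $\operatorname{sh}(\alpha)=\sinh(L\alpha)/\alpha$. The symmetric space $\mathcal X_n$ has root system $B_n$ with multiplicities one, so its volume element along (13) is [18]

$$\mathcal D_{\mathcal X}=L^n\prod_i\operatorname{sh}(\lambda_i)\prod_{i<j}\operatorname{sh}(\lambda_i-\lambda_j)\operatorname{sh}(\lambda_i+\lambda_j). \tag{26}$$

On any Riemannian manifold, let $\mathcal A(\theta,\theta')$ be the action of the geodesics near a segment with nonconjugate ends. The derivative $\partial_\theta\mathcal A$ is minus the initial momentum. Differentiating again gives the Van Vleck relation

$$|\det\partial_\theta\partial_{\theta'}\mathcal A|=\frac{\sqrt{\det g(\theta)\,\det g(\theta')}}{\mathcal D}, \tag{27}$$

where $g$ now denotes the metric tensor.

On $\mathcal X_n$ use the coordinates $\theta=(\mu,\Sigma)$ and $W_{ij}$ with $i<j$. By (7), the action has the form $\mathcal A(\theta,\theta',\omega)$ with $\omega=W'-W$. By Section 4.1.1, $\det\mathcal A_{\omega\omega}=\det Q_{s,t}$, where the determinant of $Q_{s,t}$ is taken relative to $|Z|^2$.

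Suppose that this determinant is nonzero. The action on $\mathcal M_n$ is then the critical value of $\mathcal A$ in $\omega$, because critical points correspond to horizontal geodesics. Its mixed Hessian is $\mathcal A_{\theta\theta'}-\mathcal A_{\theta\omega}\mathcal A_{\omega\omega}^{-1}\mathcal A_{\omega\theta'}$. This is a Schur complement of the mixed Hessian on $\mathcal X_n$,

$$\begin{pmatrix}\mathcal A_{\theta\theta'}&\mathcal A_{\theta\omega}\\-\mathcal A_{\omega\theta'}&-\mathcal A_{\omega\omega}\end{pmatrix}.$$

The two mixed determinants therefore differ by the factor $|\det Q_{s,t}|$. Moreover, (6) gives $\det g_{\mathcal X}=(\det\Sigma)^{-(n-1)}\det g_{\mathcal M}$. Applying (27) to both manifolds yields

$$\mathcal D(s,t)=\mathcal D_{\mathcal X}\,\big[\det\Sigma(s)\det\Sigma(t)\big]^{(n-1)/2}\,|\det Q_{s,t}|. \tag{28}$$

If $Q_{s,t}$ is degenerate, both sides of (28) vanish.

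Now let $m=n$ and $t\to\infty$. The form (15) converges to

$$Q_{s,\infty}(Z)=2\sum_{\alpha_{jk}>0}\alpha\,e^{2s\alpha}z_{jk}^2-N(Z).$$

For $Z\ne0$ we have $N(Z)>0$, so some $z_{jk}$ with $\alpha_{jk}>0$ is nonzero. Thus $Q_{s,\infty}(Z)$ increases strictly with $s$. Each ordered eigenvalue of $Q_{s,\infty}$ then vanishes at most once, and the form is degenerate for at most $n(n-1)/2$ values of $s$.

The remaining factors of (28) are explicit. Up to positive constants, (26) is asymptotic to $t^n\exp\big(t\sum_i(2n+1-2i)\lambda_i\big)$. Since $(\log\det\Sigma)^{\textstyle\cdot}=2\operatorname{tr}B(\tau)$, Section 3.1.2 shows that $\det\Sigma(t)$ is asymptotic to a positive multiple of $\exp\big(-2t\sum_i\lambda_i\big)$.

**Theorem 3.** *Formula (28) holds along every geodesic. If $m=n$, then for all starting times $s$, with at most $n(n-1)/2$ exceptions,*

$$S(\tau)=h\tau+n\log\tau+\mathrm{const}+o(1),\qquad h=\sum_{i=1}^n(n+2-2i)\lambda_i. \tag{29}$$

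### 4.3 The Jacobi Vector Field

Write a field along $\gamma$ as $J=(Fv,FHF^T)$, and put $Y=(v,H)$. The intensity $|J|$ is the norm of $Y$ at $(0,I)$. By (2) and (9), the covariant derivative is represented in this frame by

$$P=\big(\dot v-Hu(\tau),\ \dot H+u(\tau)v^T+vu(\tau)^T\big).$$

The frame is induced by an affine isometry. The curvature operator in it is therefore that of the vector $(2u(\tau),2B(\tau))$ at $(0,I)$. By (3) and Section 3.1.2, the Jacobi equation becomes

$$\dot Y=P+O(e^{-\epsilon\tau})Y,\qquad \dot P=\mathcal KY+O(e^{-\epsilon\tau})(Y,P), \tag{30}$$

where $\epsilon>0$ and $\mathcal K(v,H)=(B_\infty^2v,[B_\infty,[B_\infty,H]])$. The symmetric operator $\mathcal K$ has the eigenvalues $\beta_i^2$, the eigenvalues $(\beta_i-\beta_j)^2$ for $i<j$, and $n$ further zeros.

In an eigendirection with eigenvalue $\kappa^2>0$, use the coordinates $P\pm\kappa Y$. In a null direction, use $Y-\tau P$ and $P$. Then (30) takes the form

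$$\dot{\mathbf y}=\big(\Delta+O(\tau^2e^{-\epsilon\tau})\big)\mathbf y,$$

where $\Delta$ is constant and diagonal, with entries $\pm\kappa$. For an integrable perturbation of a constant diagonal system, Levinson's theorem [19, Theorem 1.3.1] provides a basis of solutions $(e_k+o(1))e^{\Delta_{kk}\tau}$.

Every nonzero solution thus has the form $\mathbf y=(\mathbf c+o(1))e^{\chi\tau}$, where $\mathbf c\ne0$ lies in the $\chi$-eigenspace of $\Delta$. In particular $|J|=O(\tau e^{\chi\tau})$. It remains to bound $|J|$ from below.

If $\chi\ne0$, choose an eigendirection in which $\mathbf c$ has a nonzero coordinate. Exactly one of $P\pm\kappa Y$ has a nonzero leading coefficient there. Their difference is $2\kappa Y$, so $|J|\ge\mathrm{const}\cdot e^{\chi\tau}$ for large $\tau$.

If $\chi=0$, then $\mathbf y$ is bounded, so its null coordinates converge exponentially fast. The null component of $Y$ is then $c_1+c_2\tau+o(1)$ with $(c_1,c_2)\neq0$. Again $|J|$ is eventually bounded below.

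**Theorem 4.** *Along every geodesic of $\mathcal M_n$, each nonzero Jacobi field has an exact exponent $\lim_{\tau\to+\infty}\tau^{-1}\log|J(\tau)|$. Counted with multiplicity, the $n(n+3)$ exponents are*

$$\pm\beta_i\quad(1\le i\le n),\qquad \pm(\beta_i-\beta_j)\quad(i<j),\qquad 0\quad(2n\text{ times}), \tag{31}$$

*where the $\beta_i$ are the eigenvalues of the matrix (12).*

## 5 Curvature, Entropy Growth and Jacobi Field Intensity

Zurek and Paz [20] proposed that the entropy of an unstable open system grows at a rate given by the sum of its positive Lyapunov exponents. The analogy with this criterion was a motivation for [3], and it can now be made exact.

If $m=n$, the positive exponents in (31) are $\lambda_i$ and $\lambda_i-\lambda_j$ with $i<j$. Their sum is the number $h$ in (29), and the largest is $\chi_{\max}=\lambda_1$. Curvature enters through the squares of the exponents. Indeed, along every geodesic $\mathrm{Ric}(\dot\gamma,\dot\gamma)$ tends to $-\operatorname{tr}\mathcal K$.

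To compare these rates with $R$, we fix unit speed, so that $\sum\lambda_i^2=1/2$. Let $m=n\ge2$. Discarding the negative coefficients in (29) and using the Cauchy-Schwarz inequality gives

$$h^2\le\tfrac12\big[n^2+(n-2)^2+\cdots\big]=\frac{n(n+1)(n+2)}{12},$$

where the sum runs over the positive numbers $n,n-2,\dots$. Equality would require $\lambda_n=0$, which is excluded.

For a lower bound, let $\mathbf 1_k$ be the vector with $k$ ones followed by zeros. Write $\lambda=\sum_kc_k\mathbf 1_k$, where all $c_k>0$. Then

$$h=\sum_kc_k\,k(n+1-k)>\sqrt n\sum_kc_k\sqrt k\ \ge\ \sqrt n\,|\lambda|=\sqrt{n/2}.$$

Both bounds are sharp. Take $B$ diagonal with strictly decreasing positive entries, take all $u_i>0$, and normalize the speed. These data form a connected set on which $m=n$. As $u\to0$, the $\lambda_i$ approach the entries of $B$. Hence $\lambda$ comes arbitrarily close to every nonincreasing nonnegative vector with $|\lambda|^2=1/2$. The same argument gives the range of $\lambda_1$. Using (4), we arrive at the following relations.

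**Theorem 5.** *Along every geodesic, with $\chi$ running over the exponents (31),*

$$\lim_{\tau\to+\infty}\mathrm{Ric}(\dot\gamma,\dot\gamma)=-\sum_{\chi>0}\chi^2 .$$

*If $m=n$, the entropy rate in (29) is $h=\sum_{\chi>0}\chi$. Over the unit-speed geodesics with $m=n\ge2$, the values of $h^2$ and of $\chi_{\max}^2$ fill exactly the intervals*

$$\frac{2\,|R|}{(n+1)^2}<h^2<\frac{n+2}{3(n+1)}\,|R|,\qquad \frac1{2n}<\chi_{\max}^2<\frac12. \tag{32}$$

The proportionality $R\sim S\sim J$ therefore does not extend to correlated Gaussians. The scalar curvature grows like $n^3$. The supremum of the generic entropy rate grows like $n^{3/2}$, while the leading generic Jacobi exponent stays bounded.

The conclusion is the same with the normalization of [3], where all standard deviations decay at one rate $\lambda$. As all $\lambda_i$ approach $\lambda$, the rate $h$ tends to $n\lambda$, which is only linear in $n$.

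## 6 Conclusions

The Jacobi equation of the full Gaussian ED model has been analyzed in every dimension. The two models of [3] are products of hyperbolic planes and lines, so neighboring geodesics never refocus in them. Once the correlations are dynamical, a generic geodesic has Morse index $n(n-1)/2$, which is also the number of correlation coefficients. For an arbitrary geodesic, the index depends only on the dimension spanned by its mean. Refocusing cannot occur within length $7$, and at late times the Jacobi fields follow the explicit exponents (31).

Two limits of these results should be noted. The constant $7$ is not claimed to be optimal. The asymptotic law (29) concerns the invariant volume element (25), rather than the coordinate box of [3], and it has been proved only in the generic case $m=n$.
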